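# Few Lengths and Few Slopes via Small Edge Cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** The slope number and the distance number of a graph are the least numbers of distinct edge slopes and of distinct edge lengths in a straight-line drawing. Both are unbounded on graphs of maximum degree five. For $n$-vertex graphs of bounded degree and treewidth, both were shown to be $O(\log n)$ [Comput. Geom. 2007; Electron. J. Combin. 2008], leaving open whether they are bounded.

We prove that they are, and that bounded treewidth can be replaced by the exclusion of any fixed minor. In particular, planar graphs of bounded degree have bounded distance number. We also settle the degree-three case of the distance number problem: eight edge lengths always suffice. Our results include characterizations by forbidden immersions, and show that the distance number is bounded in terms of slim tree-cut width.

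## 1 Introduction

A basic question in geometric graph theory asks which graphs can be drawn with few kinds of edges. Two standard measures are the *slope number* $\operatorname{sn}(G)$ and the *distance number* $\operatorname{dn}(G)$. They count the directions and the lengths, respectively, that a straight-line drawing of $G$ needs. Stars require many slopes and the graphs $K_{2,n}$ require many lengths, so it is natural to begin with graphs of bounded degree.

However, a degree bound alone does not suffice. Graphs of maximum degree five have unbounded slope number [4, 15] and unbounded distance number [6]. Graphs of maximum degree three can be drawn with four slopes [14], while their distance number was left open by Carmi, Dujmović, Morin and Wood [6].

One may hope that a structural restriction helps. Dujmović, Suderman and Wood [9] proved that $n$-vertex graphs of bounded degree and treewidth have slope number $O(\log n)$, and the same bound was obtained for the distance number [6]. This leaves the question of whether the dependence on $n$ can be removed, and if so, how far beyond bounded treewidth one can go.

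Degree plus treewidth is a measure of decomposability along small edge cuts. Ganian and Korchemna [10] placed it in a hierarchy by varying the threshold $c$ up to which a cut in a tree-cut decomposition is free of charge. The value $c=0$ gives degree plus treewidth, $c=1$ gives their *slim tree-cut width*, and $c=2$ gives Wollan's tree-cut width [18]. They also showed that such decompositions become easier to use after adding *ghost edges*, which are present only in a supergraph.

**Contribution.** We prove that graphs of bounded degree which exclude a fixed minor have bounded slope number and bounded distance number (Theorem 16). We also prove that graphs of maximum degree three have distance number at most $8$ (Theorem 19).

In both proofs we decide which cuts are free, and represent the other small cuts by ghost edges, a term we take from [10]. For lengths, a cut of size one is free, since its two sides can be rotated independently. A cut of size two is not.

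For the first theorem, we decompose the graph along small edge cuts. Once its children are replaced by ghost edges, each torso nearly embeds in a surface. We represent the torsos by disjoint balls in $\mathbb R^3$ and nest these representations. We then round the centers to algebraic integers, so that every edge vector is a power of a Salem number times one of finitely many vectors. Under one embedding of the number field these powers are dilations, which gives few slopes. Under another they are rotations, which gives few lengths.

For the second theorem, we fold the graph onto a regular $13$-gon and unfold it slightly while preserving edge lengths. The only obstacles come from cuts of size two, and ghost edges remove them.

**Related Work.** Table 1 compares our results with the best earlier bounds known to us. Outerplanar graphs can be drawn with thirteen lengths [3], and with three if edges may pass through vertices [1].

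| Class | Slope number | Distance number |
|---|---|---|
| bounded degree and treewidth | $O(\log n)$ [9], **now $O(1)$** | $O(\log n)$ [6], **now $O(1)$** |
| bounded degree, planar | $O(1)$ [12] | **$O(1)$** |
| bounded degree, excluded minor | **$O(1)$** | **$O(1)$** |
| maximum degree three | at most $4$ [14] | **at most $8$** |
| bounded slim tree-cut width | unbounded | **$O(1)$** |
| tree-cut width two | unbounded | unbounded |

*Table 1. Bounds proved in this paper are in bold.*

Several ingredients have earlier sources. The closest is the work of Keszegh, Pach and Pálvölgyi [12], who obtain few slopes for planar graphs by rounding a circle packing to grids of locally appropriate scale. Ball packings without exact tangency appear in [5]. Kelner [11] used meromorphic functions of low degree to transfer packings from surfaces to the sphere. Our recursive decomposition follows the tree-partition argument in [8]. Our rounding is a cut-and-project construction in the sense of Meyer [13], and Radchenko [16] used algebraic integers on the unit circle to construct unit distance graphs. The unfolding uses standard infinitesimal rigidity [2].

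## 2 Preliminaries

Graphs are finite and simple. A graph is *subcubic* if its maximum degree is at most three. The *$\ell$-th power* of $G$ joins all pairs of distinct vertices at distance at most $\ell$. A graph is *$(g,k)$-planar* if it can be drawn with curves in a closed surface of Euler genus at most $g$, with at most $k$ crossings on each edge and no three edges crossing at one point.

**Drawings.** We identify the plane with $\mathbb C$. A *drawing* of $G$ is an injective map $v\mapsto p_v\in\mathbb C$ such that no $p_w$ lies in the interior of the segment $p_up_v$ of an edge $uv$. Edges may cross. The parameters $\operatorname{sn}(G)$ and $\operatorname{dn}(G)$ are the minimum numbers of edge slopes and edge lengths over all drawings.

Clearly $\operatorname{sn}(K_{1,n})\ge n/2$. Since two circles with distinct centers meet at most twice, $\operatorname{dn}(K_{2,n})\ge\sqrt{n/2}$.

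**Lemma 1.** *If every block of $G$ has a drawing with all edge lengths in a set $\Lambda$, then so does $G$.*

*Proof.* Components can be drawn far apart. By induction, it remains to combine drawings of two graphs that share exactly one vertex $z$. Make the two copies of $z$ coincide and rotate one drawing about $z$. Relative to either drawing, each vertex of the other except $z$ moves on a circle. This circle meets the finitely many points and segments of the first drawing in finitely many points. Hence all but finitely many angles give a drawing. ∎

**Tree-Cut Decompositions.** A *tree-cut decomposition* of $G$ consists of a rooted tree $T$ and pairwise disjoint bags $X_t$, $t\in V(T)$, with union $V(G)$. The *adhesion* of $t$ is the number of edges leaving the union of the bags at or below $t$. The *torso* $H_t$ arises from $G$ by consolidating, for each component of $T-t$, the union of its bags into one vertex. We call the decomposition *local* if the ends of every edge lie in equal or adjacent bags.

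For a threshold $c\in\{0,1,2\}$, reduce each torso by repeatedly removing consolidated vertices of degree at most $c$. Parallel edges count towards the degree, and vertices of degree two are suppressed. The width is the maximum of all adhesions and all orders of reduced torsos. The minimum widths for $c=0,1,2$ are denoted by $\operatorname{tcw}_0$, $\operatorname{stcw}$ and $\operatorname{tcw}$. Outside this definition, we ignore edge multiplicities in torsos.

**Proposition 2 ([10]).** *(a) A class has bounded $\operatorname{tcw}_0$ if and only if it has bounded degree and treewidth. (b) If $\operatorname{stcw}(G)\le k$, then $G$ has treewidth at most $2k^2+3k$, and some supergraph of $G$ has a spanning tree for which every vertex lies on fewer than $3(k+1)^2$ fundamental cycles.*

**Excluded Minors.** A graph is *$h$-almost-embeddable* if, after deleting at most $h$ vertices, it can be written as $G_0\cup G_1\cup\dots\cup G_j$ with $j\le h$, where:

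- $G_0$ is embedded in a closed surface of Euler genus at most $h$, and $G_1,\dots,G_j$ are pairwise disjoint;
- there are disjoint closed discs in the surface, the $i$-th of which meets $G_0$ exactly in the vertices $x_1,\dots,x_m$ of $G_0\cap G_i$, and these lie on its boundary in this order;
- $G_i$ has a path decomposition $(P_1,\dots,P_m)$ with $x_\ell\in P_\ell$ and $|P_\ell|\le h$ for all $\ell$.

In a tree decomposition with bags $W_x$, the *completion* of $W_x$ is obtained from $G[W_x]$ by turning $W_x\cap W_y$ into a clique for each neighbor $y$ of $x$.

**Theorem 3 ([17], see also [7]).** *For every graph $F$ there is $h\ge1$ such that every $F$-minor-free graph has a tree decomposition in which adjacent bags share at most $h$ vertices and the completion of every bag is $h$-almost-embeddable.*

## 3 Ball Packings from Tree-Cut Decompositions

### 3.1 Definition and Basic Properties

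We first introduce the object that connects decompositions to drawings.

**Definition 4.** For $L\ge1$, an *$L$-packing* of $G$ is a family of pairwise disjoint open balls $B_v=B(c_v,r_v)\subseteq\mathbb R^3$, $v\in V(G)$, such that
$$|c_u-c_v|\le L\min\{r_u,r_v\}\qquad\text{for every edge }uv.$$

A packing restricts to every subgraph, so we are free to add ghost edges and vertices.

**Lemma 5.** *An $L$-packing of $G$ satisfies $r_u\le Lr_v$ for every edge $uv$, and it is an $\ell L^\ell$-packing of the $\ell$-th power of $G$. Moreover, $G$ has maximum degree at most $(L^2+1)^3$.*

*Proof.* Disjointness gives $r_u+r_v\le|c_u-c_v|\le Lr_v$. Hence the $i$-th step of a path starting at $v$ moves the center by at most $L^ir_v$, which proves the claim on powers. For the neighbors $u$ of $v$, the balls $B(c_u,r_v/L)$ are disjoint and lie in $B(c_v,(L+1/L)r_v)$. Comparing volumes bounds the degree. ∎

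To nest packings, we need to turn them inside out.

**Lemma 6.** *Let $G$ have an $L$-packing, let $z\in V(G)$, and put $L'=2L(L+1)$. Then $G-z$ has an $L'$-packing inside the unit ball in which every neighbor of $z$ has radius at least $1/L'$.*

*Proof.* Normalize so that $B_z$ is the unit ball. For $v\neq z$, put $d_v=|c_v|\ge1+r_v$. The inversion $\iota(x)=x/|x|^2$ satisfies $|\iota(x)-\iota(y)|=|x-y|/(|x||y|)$. Define
$$c'_v=\iota(c_v),\qquad r'_v=\frac{r_v}{2d_v^2}.$$
Every $x\in\partial B_v$ has $|x|\le2d_v$, so $|\iota(x)-c'_v|\ge r'_v$. Thus $B(c'_v,r'_v)\subseteq\iota(B_v)$. The new balls are therefore disjoint and lie in the unit ball.

For an edge $uv$ of $G-z$ we have $d_v\le d_u+Lr_u\le(L+1)d_u$. Hence
$$|c'_u-c'_v|\le\frac{Lr_v}{d_ud_v}\le L'r'_v,$$
and symmetrically for $u$. If $v$ is adjacent to $z$, then $d_v\le L\min\{1,r_v\}$, so $r'_v\ge1/(2L^2)$. ∎

### 3.2 Surfaces

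Our next goal is to pack graphs of bounded degree and genus. For an integer $D\ge1$, consider the dumbbell
$$\Omega_D=\{|z|<1\}\ \cup\ \{|z-3|<1\}\ \cup\ \{0<\operatorname{Re}z<3,\ |\operatorname{Im}z|<\tfrac1{2D}\}.$$
We need a distortion estimate of a classical type.

**Lemma 7.** *For all $D$ and $p$ there is an integer $C\ge1$ with the following property. Let $f:\Omega_D\to\mathbb C$ be holomorphic and take every value at most $p$ times, and put $\rho=\max_{|z|\le1/2}|f(z)-f(0)|$. Then*

*(a) $|f(z)-f(0)|\le C\rho$ whenever $|z-3|\le1/2$;*

*(b) the image of the unit disc contains the open disc with center $f(0)$ and radius $\rho/C$.*

*Proof.* We may assume that $f(0)=0$ and $\rho=1$. We first show that every sequence $(f_n)$ of such functions has a locally uniformly convergent subsequence.

Each $f_n$ takes a value in $\{0,1\}$ at no more than $2p$ points. Pass to a subsequence along which these points converge to the points of a finite set $Z\subseteq\overline{\Omega_D}$. On each compact subset of the connected domain $\Omega_D\setminus Z$, the functions eventually omit $0$ and $1$. By Montel's theorem, a subsequence converges locally uniformly on this domain, either to a holomorphic function or to $\infty$. The latter is impossible because $|f_n|\le1$ for $|z|\le1/2$. By the maximum principle, the convergence extends over $Z\cap\Omega_D$. The limit vanishes at $0$ and has maximum modulus $1$ on $|z|\le1/2$, so it is not constant.

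If no constant satisfied (a), a sequence of counterexamples would contradict uniform convergence on $|z-3|\le1/2$. If no constant satisfied (b), there would be $f_n$ and $w_n\to0$ such that $f_n-w_n$ has no zero in the unit disc. This contradicts Hurwitz's theorem, since a subsequential limit is non-constant and vanishes at $0$. ∎

We also use a standard consequence of the Riemann–Roch theorem. For every point $o$ of a compact Riemann surface of genus $g$, there is a non-constant meromorphic function whose only pole is $o$, of order at most $g+1$.

**Proposition 8.** *For all $g$ and $D$ there is $L$ such that every graph of maximum degree at most $D$ and Euler genus at most $g$ has an $L$-packing.*

*Proof.* Isolated vertices can be placed at the end, so assume there are none. By adding a crosscap, embed $G$ smoothly in a non-orientable surface $\Sigma$ of Euler genus at most $g+1$.

A regular neighborhood $N$ of $G$ consists of a disc for every vertex and a band for every edge. Give it a flat metric in which the vertex discs are unit discs and the bands leave each disc at equal angles. Each band together with its two discs is to be isometric to $\Omega_D$. The bands are narrow enough to be attached along disjoint arcs. This flat metric extends slightly beyond $N$, so a partition of unity extends it to a Riemannian metric on $\Sigma$.

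The orientable double cover $\widetilde\Sigma$ is connected and has genus at most $g$. Isothermal coordinates for the lifted metric make it a Riemann surface, on which the deck transformation $\tau$ is antiholomorphic. Choose $o\in\widetilde\Sigma$ not lying over $\overline N$, and let $\psi_0$ be a function given by Riemann–Roch for $o$. Put
$$\psi=\psi_0+\overline{\psi_0\circ\tau}.$$
This function is meromorphic with poles exactly at $o$ and $\tau(o)\ne o$. It therefore takes every value at most $p=2g+2$ times. Moreover, $\psi\circ\tau=\overline\psi$. Let $C$ be given by Lemma 7.

For each vertex $v$, choose a lift $\widetilde D_v$ of its disc. Let $w_v$ be the value of $\psi$ at the center, and let $\rho_v>0$ be the maximum of $|\psi-w_v|$ on the concentric disc of radius $1/2$. The other lift gives $\overline{w_v}$ and the same $\rho_v$, so we may assume $\operatorname{Im}w_v\ge0$.

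For an edge $uv$, take the lift of its dumbbell that contains $\widetilde D_u$. Identify it with $\Omega_D$ by an orientation-preserving isometry sending the center of $\widetilde D_u$ to $0$. The value of $\psi$ at $3$ is then $w_v$ or $\overline{w_v}$. Since $|w_u-w_v|\le|w_u-\overline{w_v}|$, Lemma 7(a) yields
$$|w_u-w_v|\le C\rho_u,\qquad\rho_v\le2C\rho_u.\tag{1}$$
By Lemma 7(b), the open disc $E_v$ with center $w_v$ and radius $\rho_v/C$ lies in $\psi(\widetilde D_v)$. The lifts $\widetilde D_v$ are disjoint, so no point lies in more than $p$ of the discs $E_v$.

We now use the third dimension to remove overlaps. Let $s_v$ be the integer power of $4$ with $\rho_v\le s_v<4\rho_v$. Say that $u$ and $v$ *clash* if $s_u=s_v$ and $|w_u-w_v|\le s_v$. In that case $E_u$ has radius at least $s_v/(4C)$ and lies within distance $2s_v$ of $w_v$. Comparing areas, at most $m=64pC^2$ vertices clash with $v$, including $v$ itself. We can thus greedily choose $j_v\in\{0,\dots,m-1\}$ so that distinct clashing vertices receive distinct numbers. Set
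$$c_v=\bigl(w_v,\ s_v(1+j_v/m)\bigr)\in\mathbb C\times\mathbb R,\qquad r_v=\frac{s_v}{2m}.$$

All points of $B_v$ have height in $(s_v/2,2s_v)$, so balls with different $s_v$ are disjoint. If $u\ne v$ and $s_u=s_v$, then the centers differ by at least $s_v/m$, vertically if the vertices clash and horizontally otherwise. Hence all balls are disjoint.

Finally, for an edge $uv$, (1) gives $s_v\le8Cs_u$. Therefore $|c_u-c_v|\le Cs_u+16Cs_u=34Cm\,r_u$, and symmetrically for $v$. ∎

**Corollary 9.** *For all $g,k,D$ there is $L$ such that every $(g,k)$-planar graph of maximum degree at most $D$ has an $L$-packing.*

*Proof.* Replace the crossings by vertices. The result has Euler genus at most $g$ and degree at most $\max\{D,4\}$, and its $(k+1)$-th power contains the original graph. Apply Proposition 8 and Lemma 5. ∎

### 3.3 Gluing along Edge Cuts

Packings can be combined with no loss that depends on the depth of the decomposition.

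**Lemma 10.** *If every torso of a local tree-cut decomposition of $G$ has an $L$-packing, then $G$ has an $L'(L'+1)$-packing, where $L'=2L(L+1)$.*

*Proof.* For each non-root node $t$, apply Lemma 6 to $H_t$ and the vertex representing the parent side. Start with a packing of the root torso. Working downwards, replace the ball representing each child by the packing obtained for that child, using a similarity that maps the unit ball onto the replaced ball. The final balls are disjoint, and edges within a bag satisfy the required inequality.

By locality, every other edge $uv$ has $u$ in some bag and $v$ in the bag of a child. Let $B(c,r)$ be the ball that represented this child. Then
$$|c_u-c|\le L'\min\{r_u,r\},\qquad r\le L'r_u,\qquad|c_v-c|\le r,\qquad r\le L'r_v.$$
So $|c_u-c_v|$ is at most $2L'r_u$ and at most $L'(L'+1)r_v$. ∎

To apply this to graphs excluding a minor, we first treat the graphs $G_1,\dots,G_j$ in the definition of almost-embeddability.

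**Lemma 11.** *Let $J$ be a subgraph of an $h$-almost-embeddable graph, and let $J$ have maximum degree at most $D$. Then $J$ is $(h,2hD)$-planar after deleting at most $h$ vertices.*

*Proof.* Delete the exceptional vertices and draw the edges of $J\cap G_0$ as embedded. Fix $i\ge1$. Assign to each $v\in V(G_i)$ the index of a bag $P_\ell$ containing it, choosing the index $\ell$ for $x_\ell$. Order $V(G_i)$ by index, breaking ties arbitrarily. Place the vertices on the boundary of the $i$-th disc in this order, keeping each $x_\ell$ in its position. Draw the remaining edges of $J\cap G_i$ as chords, perturbed to avoid triple crossings.

If $yz$ crosses $uv$, then $u$ or $v$ lies strictly between $y$ and $z$ in the order. Suppose that $u$ does and has index $\ell$. The bags containing $y$ or $z$ form an interval, because $yz$ is an edge. This interval includes $P_\ell$, so $yz$ is one of at most $hD$ edges of $J$ incident with $P_\ell$. The same count for $v$ gives at most $2hD$ crossings on $uv$. ∎

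**Lemma 12.** *For all $F$ and $\Delta\ge1$ there are $a$ and $L$ such that every $F$-minor-free graph $G$ of maximum degree at most $\Delta$ has a local tree-cut decomposition with all adhesions at most $a$, in which every torso has an $L$-packing.*

*Proof.* Take $h$ from Theorem 3 and put $a=2h\Delta$.

*The decomposition.* We recursively process non-empty sets $Y\subseteq V(G)$ that are left by at most $a$ edges, starting with $V(G)$. Let $U$ consist of the ends in $Y$ of these edges, or of one arbitrary vertex of $Y$ if there are none.

Apply Theorem 3 to $G[Y]$, obtaining a tree $S$ with bags $W_x$, and root $S$. For each vertex of $U$, mark a node whose bag contains it. Close the marked set under lowest common ancestors, and call the result $M$. Then $|M|\le2a$, and each component of $S-M$ has at most two neighbors in $M$. Create a node $t$ with bag
$$X=\bigcup_{x\in M}W_x\ \supseteq U.$$

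Let $Y'$ be the vertex set of a component of $G[Y]-X$. Since $U\subseteq X$, we have $N_G(Y')\subseteq X$. All bags meeting $Y'$ belong to one component of $S-M$. Hence $N_G(Y')$ is contained in the union of at most two intersections of adjacent bags. It follows that $|N_G(Y')|\le2h$, so at most $a$ edges leave $Y'$. We process each such $Y'$ to create a child of $t$. Every edge leaving $Y'$ joins $X$ to the bag of this child, so the decomposition is local.

*The torsos.* Let $J$ be obtained from $G[X]$ by adding ghost edges that turn each set $N_G(Y')$ into a clique. Its maximum degree is at most $2h\Delta=a$. For distinct $x,x'\in M$, let $y$ be the neighbor of $x$ on the path to $x'$, and put $Z_{x,x'}=W_x\cap W_y$. The union $Z\subseteq X$ of these sets has size at most $4a^2h$. The sets $W_x\setminus Z$, $x\in M$, partition $X\setminus Z$.

Consider an edge $uv$ of $J-Z$, where $u\in W_x$ and $v\in W_{x'}$ with $x,x'\in M$. There is a $u$–$v$ path in $G[Y]$ whose interior avoids $X$. This path avoids $Z$, whereas $Z_{x,x'}$ separates $W_x$ from $W_{x'}$ if $x\neq x'$. Thus $x=x'$. If the path has interior vertices, they all occur in a single component of $S-x$. Then $u,v\in W_x\cap W_y$ for the neighbor $y$ of $x$ in that component. In either case, $uv$ belongs to the completion of $W_x$.

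Consequently, $J-Z$ is a disjoint union of at most $2a$ subgraphs of $h$-almost-embeddable graphs. Form $J^+$ from $J$ by adding a vertex adjacent to $U$, which represents the parent side. Also add a vertex for each child $Y'$, adjacent to just one vertex of $N_G(Y')$ if this set is non-empty. Then $J^+$ has maximum degree at most $2a$. Thanks to the ghost edges, its square contains $H_t$.

Apply Lemma 11 to the pieces of $J-Z$ and take the connected sum of the surfaces. Reinsert $Z$, the exceptional vertices and the parent vertex, routing each of their boundedly many edges over its own handle. The child vertices can be added without crossings. Thus $J^+$ is $(g,2ha)$-planar for some $g$ depending only on $F$ and $\Delta$. Corollary 9 and Lemma 5 give the required packing of $H_t$. ∎

Lemmas 10 and 12 together yield:

**Theorem 13.** *For all $F$ and $\Delta$ there is $L$ such that every $F$-minor-free graph of maximum degree at most $\Delta$ has an $L$-packing.*

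## 4 From Packings to Drawings

A packing may use arbitrarily many scales. In this section we convert changes of scale into rotations.

Consider the polynomial $x^4-x^3-x^2-x+1$. Dividing by $x^2$ and substituting $y=x+1/x$ gives $y^2-y-3$, whose roots are $(1\pm\sqrt{13})/2$. One exceeds $2$ and the other lies in $(-2,2)$. Hence the quartic has real roots $\lambda>1$ and $1/\lambda$, and non-real roots $\alpha,\bar\alpha$ with $|\alpha|=1$. It is irreducible over $\mathbb Q$, since it has no rational root and $\alpha+\bar\alpha$ is irrational.

Let $R=\mathbb Z[\theta]$, where $\theta$ is a formal root of the quartic. The constant coefficient is $1$, so $\theta$ is a unit of $R$. Define injective ring homomorphisms by
$$\sigma_+(\theta)=\lambda,\qquad\sigma_-(\theta)=1/\lambda,\qquad\sigma_0(\theta)=\alpha.$$
The Minkowski embedding $(\sigma_+,\sigma_-,\sigma_0)$ maps $R$ onto a full lattice in $\mathbb R\times\mathbb R\times\mathbb C$. Thus bounded sets contain finitely many lattice points. Also, there is $\mu>0$ such that every point differs from some lattice point by at most $\mu$ in each of the three coordinates. We apply the homomorphisms to vectors entrywise.

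**Lemma 14.** *For every $L$ there are $d$ and a finite set $\Phi\subseteq R^d$ such that every graph with an $L$-packing admits vectors $P_v\in R^d$ with the following properties.*

*(a) For every edge $uv$, we have $P_u-P_v=\theta^k\varphi$ for some $k\in\mathbb Z$ and $\varphi\in\Phi$.*

*(b) For $\sigma\in\{\sigma_+,\sigma_0\}$, the points $\sigma(P_v)\in\mathbb C^d$ are distinct. If $uv$ is an edge and $w\notin\{u,v\}$, then $\sigma(P_w)$ is not on the complex line through $\sigma(P_u)$ and $\sigma(P_v)$.*

*Proof.* By Lemma 5, the graph has a proper coloring $\chi$ with $m=\lfloor(L^2+1)^3\rfloor+1$ colors. Define $k_v\in\mathbb Z$ by
$$\lambda^{k_v}\le\frac{r_v}{2\mu}<\lambda^{k_v+1}.$$
For $i=1,2,3$, choose $b_{v,i}\in R$ whose Minkowski image is within $\mu$ of $(\lambda^{-k_v}c_{v,i},0,0)$ in each coordinate. With $e_1,\dots,e_m$ the standard basis of $R^m$, put
$$P_v=\theta^{k_v}\,(b_{v,1},b_{v,2},b_{v,3},e_{\chi(v)})\in R^{3+m}.$$
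Each of the first three coordinates of $\sigma_+(P_v)$ is within $r_v/2$ of the corresponding coordinate of $c_v$. Together they therefore form a point of $B_v$. Hence the $P_v$ are distinct, and so are their images under either $\sigma$.

For (a), let $uv$ be an edge and put $j=k_u-k_v$. Lemma 5 gives $\lambda^{|j|}\le\lambda L$. The last $m$ coordinates of $\theta^{-k_v}(P_u-P_v)$ belong to $\{0,-1,\theta^j\}$. Each of the first three has the form $\beta=\theta^jb_{u,i}-b_{v,i}$, and
$$|\sigma_+(\beta)|\le\lambda^{-k_v}\bigl(|c_u-c_v|+r_u+r_v\bigr)\le2Lr_v\lambda^{-k_v}\le4L\mu\lambda,$$
$$|\sigma_-(\beta)|\le(\lambda L+1)\mu,\qquad|\sigma_0(\beta)|\le2\mu.$$
So $\theta^{-k_v}(P_u-P_v)$ lies in a finite set depending only on $L$.

To finish (b), suppose that $\sigma(P_w)=(1-s)\sigma(P_u)+s\sigma(P_v)$ with $s\in\mathbb C$. The left side has exactly one non-zero entry among the last $m$ coordinates. As $\chi(u)\ne\chi(v)$, this forces $s\in\{0,1\}$, and hence $w\in\{u,v\}$. ∎

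**Proposition 15.** *The slope number and the distance number of a graph with an $L$-packing are bounded by a function of $L$.*

*Proof.* Fix $\sigma\in\{\sigma_+,\sigma_0\}$. For a complex linear map $\xi:\mathbb C^d\to\mathbb C$, put $p_v=\xi(\sigma(P_v))$. Consider the expressions $|p_u-p_v|^2$ for $u\ne v$, and
$$\operatorname{Im}\bigl((p_w-p_u)\overline{(p_v-p_u)}\bigr)$$
for edges $uv$ and vertices $w\notin\{u,v\}$. These are polynomials in the real and imaginary parts of the coefficients of $\xi$. None vanishes identically, by Lemma 14(b). Indeed, for the second kind, linear independence lets us choose $\xi$ with $p_v-p_u=1$ and $p_w-p_u=i$. Hence some $\xi$ makes all of them non-zero, and this gives a drawing.

Every edge vector has the form $\sigma(\theta)^k\,\xi(\sigma(\varphi))$ with $\varphi\in\Phi$. For $\sigma=\sigma_+$ the first factor is real, so there are at most $|\Phi|$ slopes. For $\sigma=\sigma_0$ it has modulus one, so there are at most $|\Phi|$ lengths. ∎

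We can now prove our first main result.

**Theorem 16.** *For every graph $F$ and every $\Delta$ there is $C$ such that every $F$-minor-free graph $G$ of maximum degree at most $\Delta$ satisfies $\operatorname{sn}(G)\le C$ and $\operatorname{dn}(G)\le C$. For the second inequality, it suffices that each block of $G$ has maximum degree at most $\Delta$.*

*Proof.* The first statement follows from Theorem 13 and Proposition 15. For the second, apply the first to the disjoint union of the blocks of $G$, and then use Lemma 1. ∎

By Corollary 9, both parameters are also bounded on $(g,k)$-planar graphs of bounded degree, for all fixed $g$ and $k$.

## 5 Subcubic Graphs

Subcubic graphs exclude no minor, so they need a separate argument. Lemma 1 disposes of bridges, and we again use ghost edges for the cuts of size two.

Fix a $2$-connected subcubic graph $G$. Call distinct vertices $u,w$ *partners* if $G$ has a $2$-edge-connected subgraph $X$ in which $u$ and $w$ have degree two and all other vertices have degree three. At most two edges of $G$ leave such a subgraph.

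**Lemma 17.** *Every vertex has at most three partners.*

*Proof.* It suffices to show that $X$ is determined by its two edges at $u$. Suppose that $X$ and $X'$ use the same two, and delete the third edge at $u$ from $G$ if there is one. In the remaining graph, at most one edge outside $X$ is incident with $V(X)$, and such an edge is a bridge. Since $X'$ is $2$-edge-connected and contains $u$, it follows that $X'\subseteq X$. By symmetry, $X=X'$. ∎

Add ghost edges between partners and between vertices at distance two in $G$. The resulting supergraph has maximum degree at most $3+6+3=12$. Color it properly with the vertices of a fixed regular $13$-gon, and let $p^0_v\in\mathbb R^2$ be the color of $v$. Fix an edge $ab$ of $G$, and permute the colors so that $p^0_a$ and $p^0_b$ are consecutive on the polygon.

We call any segment between two vertices of the polygon a *chord*. Chords have six different lengths, and no three vertices of the polygon are collinear. No two chords are perpendicular, because the angle between them is a multiple of $\pi/13$.

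Let $E'=E(G)\setminus\{ab\}$. For $\omega\in\mathbb R^{E'}$, define the *force* at a vertex $x$ by
$$f_x=\sum_{y:\,xy\in E'}\omega_{xy}\,(p^0_x-p^0_y).$$

**Lemma 18.** *Let $\omega\ne0$. Suppose that $f_u=\nu$ and $f_w=-\nu$ for two distinct vertices $u,w$, and that all other forces vanish. If $\nu$ is zero or is parallel to no chord, then $\nu\ne0$ and $u,w$ are partners.*

*Proof.* Let $X$ be a component of the graph formed by the edges with $\omega_{xy}\ne0$. Suppose that $X$ has a bridge. The forces on one side of it sum to the contribution of the bridge, which is a non-zero vector parallel to a chord. But this sum belongs to $\{0,\nu,-\nu\}$, a contradiction. So $X$ is $2$-edge-connected.

A vertex and any two of its neighbors have distinct colors, and hence are not collinear in $p^0$. Therefore every vertex of degree two in $X$ has non-zero force.

At least two vertices of $X$ are incident with edges of $G$ outside $X$. If $X$ is spanning, $a$ and $b$ are such vertices. Otherwise this follows from $2$-connectivity. These vertices have degree two in $X$ and thus non-zero force. So $\nu\ne0$, they are $u$ and $w$, and all other vertices of $X$ have degree three. ∎

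**Theorem 19.** *Every subcubic graph has distance number at most $8$.*

*Proof.* First consider a $2$-connected block $G$, with the notation above. Define $\Psi:(\mathbb R^2)^{V(G)}\to\mathbb R^{E'}$ by $\Psi(p)_{xy}=\frac12|p_x-p_y|^2$. Let $A$ be its derivative at $p^0$. The transpose of $A$ is the map $\omega\mapsto f$. It is injective by the case $\nu=0$ of Lemma 18, so $A$ is surjective.

Let $u\ne w$ have the same color, and let $\nu$ be a unit vector perpendicular to a chord. We claim that the functional
$$q\mapsto\langle\nu,q_u-q_w\rangle\tag{2}$$
does not vanish on all of $\ker A$. Otherwise it would lie in the image of the transpose. Since $\nu$ is parallel to no chord, Lemma 18 would then make $u$ and $w$ partners, and partners have different colors.

There are finitely many functionals (2), so some $q\in\ker A$ makes all of them non-zero. By the implicit function theorem, there is a smooth curve
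$$p(s)=p^0+sq+O(s^2)$$
along which $\Psi$ is constant.

We show that $p(s)$ is a drawing for all small $s>0$. Vertices of different colors stay apart by continuity, and vertices $u,w$ of the same color separate because $q_u\neq q_w$. Now let $uv\in E(G)$ and $w\notin\{u,v\}$. If the three colors are distinct, the points stay non-collinear. Otherwise we may assume $p^0_w=p^0_u$, and then
$$\det\bigl(p_w(s)-p_u(s),\,p_v(s)-p_u(s)\bigr)=s\det\bigl(q_w-q_u,\,p^0_v-p^0_u\bigr)+O(s^2).$$
The coefficient of $s$ is non-zero by the choice of $q$.

Thus $p(s)$ is a drawing for all $s$ in some interval $(0,s_0]$. Every edge other than $ab$ has one of the six chord lengths. The length of $ab$ is continuous in $s$, and at $s=0$ it equals the side length $\ell$ of the polygon. If it equals $\ell$ at $s_0$, we use $p(s_0)$. Otherwise, for every sufficiently small $\varepsilon>0$, it takes the value $\ell-\varepsilon$ or $\ell+\varepsilon$ on $(0,s_0]$.

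For an arbitrary subcubic graph, choose one $\varepsilon$ that works for all its $2$-connected blocks, and draw the bridges with length $\ell$. Lemma 1 gives a drawing that uses only the six chord lengths and $\ell\pm\varepsilon$. ∎

## 6 Discussion of Thresholds and Weak Immersions

We return to the hierarchy of [10]. Its three thresholds lead to three different outcomes.

**Corollary 20.** *(a) Both $\operatorname{sn}$ and $\operatorname{dn}$ are bounded in terms of $\operatorname{tcw}_0$. (b) The parameter $\operatorname{dn}$ is bounded in terms of $\operatorname{stcw}$, but $\operatorname{sn}$ is not. (c) Neither is bounded in terms of $\operatorname{tcw}$.*

*Proof.* Graphs of bounded treewidth exclude a fixed minor, so (a) follows from Proposition 2(a) and Theorem 16.

For (b), let $\operatorname{stcw}(G)\le k$ and take the supergraph and spanning tree from Proposition 2(b). Every edge on a cycle of $G$ lies on a fundamental cycle, and each fundamental cycle uses at most two edges at a vertex. Hence each block of $G$ has maximum degree less than $6(k+1)^2$. As $G$ has bounded treewidth, Theorem 16 applies. Stars have slim tree-cut width one and unbounded slope number.

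For (c), note that $\operatorname{tcw}(K_{2,n})\le2$. ∎

There is also a characterization by obstructions. A *weak immersion* of $F$ in $G$ maps the vertices of $F$ to distinct vertices of $G$, and its edges to edge-disjoint paths between the corresponding images.

**Theorem 21.** *Let $\mathcal G$ be a class that is closed under weak immersions and does not contain all subcubic graphs. Then $\mathcal G$ has bounded slope number if and only if it omits some star. It has bounded distance number if and only if it omits some $K_{2,n}$.*

*Proof.* Necessity follows from the lower bounds in Section 2. Let $F\notin\mathcal G$ be subcubic. A graph with an $F$-minor contains a subdivision of $F$, so all graphs in $\mathcal G$ are $F$-minor-free. If $\mathcal G$ omits a star, it has bounded degree and Theorem 16 applies.

Suppose that $K_{2,n}\notin\mathcal G$, where we may assume $n\ge3|V(F)|$. By Theorem 16, it suffices to bound the degree of a vertex $v$ in a $2$-connected graph $B\in\mathcal G$. Take a minimal subtree $S$ of $B-v$ containing $N_B(v)$. All its leaves are neighbors of $v$. If $v$ has sufficiently large degree, one of two cases occurs.

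In the first case, $S$ has a vertex of degree at least $n$. Together with $v$, this gives a subdivision of $K_{2,n}$, a contradiction.

In the second case, some path of $S$ contains $n$ vertices that are neighbors of $v$ or have degree at least three in $S$. This gives a subdivision of the fan with hub $v$ and $n$ spokes. Assign disjoint triples of consecutive path vertices of the fan to the vertices of $F$. The middle vertex of each triple has three edge-disjoint paths to the hub through that triple. Pairing these paths at the hub immerses $F$, again a contradiction. ∎

## 7 Conclusion

Bounded degree suffices for few slopes and for few lengths in every proper minor-closed class, and degree three suffices for few lengths without any further assumption. The thresholds of Ganian and Korchemna describe the difference between the two parameters: arbitrarily many bridges at a vertex cost no additional lengths, while arbitrarily many cuts of size two between a pair of vertices do.

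Our results do not settle maximum degree four for either parameter. The constant in Theorem 16 is not explicit, since Lemma 7 uses compactness, and it would be interesting to know whether it can be taken polynomial in $\Delta$. We also do not know the smallest number that can replace $8$ in Theorem 19.

## References

[1] N. Alon, O. N. Feldheim. Drawing outerplanar graphs using three edge lengths. *Comput. Geom.* 48, 2015.

[2] L. Asimow, B. Roth. The rigidity of graphs. *Trans. Amer. Math. Soc.* 245, 1978.

[3] Z. Bakhajian, O. N. Feldheim. Drawing outerplanar graphs using thirteen edge lengths. *Comput. Geom.* 110, 2023.

[4] J. Barát, J. Matoušek, D. R. Wood. Bounded-degree graphs have arbitrarily large geometric thickness. *Electron. J. Combin.* 13, 2006.

[5] I. Benjamini, O. Schramm. Lack of sphere packing of graphs via nonlinear potential theory. *J. Topol. Anal.* 5, 2013.

[6] P. Carmi, V. Dujmović, P. Morin, D. R. Wood. Distinct distances in graph drawings. *Electron. J. Combin.* 15, 2008.

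[7] R. Diestel, K. Kawarabayashi, T. Müller, P. Wollan. On the excluded minor structure theorem for graphs of large tree-width. *J. Combin. Theory Ser. B* 102, 2012.

[8] G. Ding, B. Oporowski. Some results on tree decomposition of graphs. *J. Graph Theory* 20, 1995.

[9] V. Dujmović, M. Suderman, D. R. Wood. Graph drawings with few slopes. *Comput. Geom.* 38, 2007.

[10] R. Ganian, V. Korchemna. Slim tree-cut width. arXiv:2206.15091, 2022.

[11] J. A. Kelner. Spectral partitioning, eigenvalue bounds, and circle packings for graphs of bounded genus. *SIAM J. Comput.* 35, 2006.

[12] B. Keszegh, J. Pach, D. Pálvölgyi. Drawing planar graphs of bounded degree with few slopes. *SIAM J. Discrete Math.* 27, 2013.

[13] Y. Meyer. *Algebraic Numbers and Harmonic Analysis.* North-Holland, 1972.

[14] P. Mukkamala, D. Pálvölgyi. Drawing cubic graphs with the four basic slopes. *Graph Drawing*, 2011.

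[15] J. Pach, D. Pálvölgyi. Bounded-degree graphs can have arbitrarily large slope numbers. *Electron. J. Combin.* 13, 2006.

[16] D. Radchenko. Unit distance graphs and algebraic integers. *Discrete Comput. Geom.* 66, 2021.

[17] N. Robertson, P. D. Seymour. Graph minors. XVI. Excluding a non-planar graph. *J. Combin. Theory Ser. B* 89, 2003.

[18] P. Wollan. The structure of graphs not admitting a fixed immersion. *J. Combin. Theory Ser. B* 110, 2015.
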